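\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb X}
\newcommand{\V}{\mathbb V}
\newcommand{\VCat}{\V\text{-}\mathbb{C}\mathbf{at}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\RMnd}{\mathbf{RMnd}}
\newcommand{\Mnd}{\mathbf{Mnd}}
\newcommand{\Mon}{\mathbf{Mon}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Kl}{\mathbf{Kl}}
\newcommand{\Pt}{\mathbf{Pt}}
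\newcommand{\LL}{\mathbf{L}}
\newcommand{\Psh}{\mathcal P}
\newcommand{\tto}{\Rightarrow}
\newcommand{\lto}{\mathrel{\ooalign{$\to$\cr\hfil$\shortmid$\hfil\cr}}}
\newcommand{\s}{\mathbin{;}}
\newcommand{\ao}{{\rtimes}}
\newcommand{\act}{\mathbin{\cdot}}
\newcommand{\jadj}{\dashv_j}

\title{Relative monads with arbitrary roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relative monad, virtual equipment, multicategory, skew-monoidal category, monadicity, nerve theorem, formal category theory}
\subjclass[2020]{18D70, 18C15, 18C20, 18D60, 18D20, 18M65, 18M50}

\begin{document}

\begin{abstract}
We remove the assumption of density from the principal theorems on relative monads in a virtual equipment. Arkor and McDermott showed that the monads relative to a tight-cell $j \colon A \to E$ are the monoids in a skew-multicategory, and that the skewness may be eliminated when $j$ is dense. We show that it may be eliminated for every $j$: the $j$-monads are the monoids in an ordinary multicategory of pointed tight-cells. Given suitable colimits of loose-cells, they moreover form a full subcategory of the loose-monads on $E$, compatibly with algebras. We also characterise the algebra objects of $j$-monads, for every $j$, by a lifting property for cocones. This yields a nerve theorem and a monadicity theorem for enriched relative monads whose roots need be neither dense nor fully faithful. The results appear to be new even for ordinary categories.
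\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A monad relative to a functor $j \colon A \to E$, its \emph{root}, consists of a functor $t \colon A \to E$, a unit $j \tto t$, and an extension operator $E(j,t) \tto E(t,t)$, subject to three laws~\cite{ACU15}. Nothing is asked of the root in this definition. Nor is anything asked of it in the two central theorems of the formal theory of Arkor and McDermott: that relative monads are the monoids in a skew-multicategory \cite[Theorem~4.16]{AM24}, and that the formation of algebra objects is right adjoint to the passage from relative adjunctions to relative monads \cite[Theorem~6.39]{AM24}.

The sharper forms of these theorems, however, assume that $j$ is dense. It is for dense roots that relative monads are known to be monoids in an ordinary multicategory \cite[Corollary~4.27]{AM24} and to form a full subcategory of loose-monads \cite[Theorem~4.22]{AM24}. It is likewise for dense roots that the image of the right adjoint has since been described, by the relative monadicity theorem~\cite{AM25a} and the nerve theorem~\cite{AM25b}. The assumption cannot simply be deleted from these statements (Examples~\ref{ex:nogo}, \ref{ex:empty} and~\ref{ex:Gset}), and it excludes roots as simple as the inclusion of the finite discrete spaces into topological spaces.

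We show that each of these theorems is the dense case of a theorem about arbitrary roots. Let $j \colon A \to E$ be any tight-cell in a virtual equipment $\X$.

\begin{itemize}
\item The coslice category $j/\X[A,E]$ underlies an ordinary multicategory, whose monoids are precisely the $j$-monads (Theorem~\ref{thm:monoids}). This requires no assumption on $j$ or on $\X$.
\item When certain colimits exist, this multicategory is represented by a skew-monoidal category that is always left-normal. It is monoidal under conditions that do not include density (Theorem~\ref{thm:monoidal}).
\item When certain colimits of loose-cells exist, the $j$-monads form a full subcategory of the loose-monads on $E$, which we identify (Theorem~\ref{thm:loose}). The embedding is compatible with algebras (Theorem~\ref{thm:algebras}), and this gives a nerve theorem for arbitrary roots (Theorem~\ref{thm:nerve}).
\item A right $j$-adjoint whose $j$-monad admits an algebra object is strictly $j$-monadic if and only if it uniquely lifts those cocones that $E(j,-)$ sends to colimits (Theorem~\ref{thm:monadicity}). For enriched categories, the existence of the algebra object need not be assumed (Theorem~\ref{thm:enriched-monadicity}).
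\item For every functor $j$ from a small category to a locally presentable category $E$, the $j$-monads form a coreflective subcategory of the monads on $E$, which we identify (Corollary~\ref{cor:LP}).
\end{itemize}

The role of density is to recover a morphism $ta \to e$ from its composites with the morphisms $ja' \to ta$. In each case, we instead retain the morphisms out of $ta$ as part of the structure.

\subsection{Outline of the paper}

In Section~\ref{sec:prelim} we fix notation. In Section~\ref{sec:monoids} we construct the multicategory of pointed tight-cells and study its representability. In Section~\ref{sec:loose} we introduce the envelope of a relative monad, which takes over the role of the loose-monad $E(j,T)$. Section~\ref{sec:monadicity} contains the monadicity theorem. In Section~\ref{sec:enriched} we specialise to enriched and ordinary categories.

\subsection{Related work}

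Relative monads were exhibited as monoids in a skew-monoidal category, assuming the existence of left extensions, by Altenkirch, Chapman and Uustalu~\cite{ACU15}. That assumption was removed by means of skew-multicategories in~\cite{AM24}, and in a different way by Levy and Rogers~\cite{LR26}. Monads relative to cocompletions, whose roots are dense, are compared with ordinary monads in~\cite{ASS25,AM26}. The closest precedent for Section~\ref{sec:monoids} is the normalisation of Lack and Street \cite[\S8]{LS14}, who make the \emph{right} unitor of a skew-monoidal category invertible, without changing its monoids, by passing to modules for the unit. Density concerns the \emph{left} unitor, which we make invertible by passing to objects under the unit.

Monadicity and nerve theorems for dense, fully faithful roots go back to Diers~\cite{Die75} and Lee~\cite{Lee77}, after Par\'e~\cite{Par71} and Linton~\cite{Lin69}. Full faithfulness was removed in~\cite{AM25a,AM25b}. Without density, there are the pasting law of~\cite{AM25a}, which compares one monadic tight-cell with another, and theorems of Walters \cite[\S2.3]{Wal70} for fully faithful roots, which place further conditions on the right adjoint. Our proof of the monadicity theorem follows the pattern of~\cite{AM25a}; the new ingredient is the use of cocones that need not be colimiting. The treatment of algebras as representable modules for a loose-monad goes back to Thi\'ebaud~\cite{Thi71} and Wood~\cite{Woo85}, and is developed for dense roots in~\cite{AM25b}.

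\section{Virtual equipments}
\label{sec:prelim}

We work in a virtual equipment $\X$~\cite{CS10}, with the conventions of \cite[\S\S2--3]{AM24}. Tight-cells are written $A \to B$ and composed by juxtaposition, and they form categories $\X[A,B]$. Loose-cells are written $A \lto B$. The restriction of a loose-cell $p$ along tight-cells $a$ and $b$ is $p(a,b)$, and that of the loose-identity on $E$ is $E(a,b)$. We abbreviate a possibly empty chain of loose-cells to $\vec p$.

A 2-cell $\vec p \tto q$ is \emph{opcartesian} when, for all chains $\vec p\,'$ and $\vec p\,''$, every 2-cell with domain $\vec p\,', \vec p, \vec p\,''$ factors uniquely through it; we then call $q$ the \emph{composite} $p_1 \odot \cdots \odot p_n$. It is \emph{left-opcartesian} when this holds for those 2-cells for which $\vec p\,'$ is empty and the left tight-cell is an identity. By \cite[Theorem~7.16]{CS10}, for every $p \colon X \lto Y$ the canonical 2-cells
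\begin{equation}\label{eq:restriction}
Y(a,1),\, p \tto p(a,1) \qquad\qquad p,\, X(1,b) \tto p(1,b)
\end{equation}
are opcartesian.

\begin{notation}
We write pasting composites as terms (cf.~\cite{NL23}). A 2-cell $\phi \colon p_1, \ldots, p_n \tto q$ is written $\phi(x_1, \ldots, x_n)$, with formal variables $x_k \in p_k$, and substitution denotes pasting. A 2-cell and its restrictions are denoted by the same symbol. The canonical 2-cell $E(a,b), E(b,c) \tto E(a,c)$ is written $x \s y$; it is associative, with unit the constant $1 \in E(a,a)$. A 2-cell $a \tto b$ between tight-cells is a constant in $E(a,b)$. A tight-cell $r \colon C \to E$ induces 2-cells $C(a,b) \tto E(ra,rb)$, written $r(x)$, which preserve $\s$ and $1$.

In each equation below, both sides contain the same variables, once each and in the same order. Each is therefore an equation between 2-cells in $\X$. For ordinary categories, the variables may be read as morphisms, composed in diagrammatic order.
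\end{notation}

A tight-cell $i \colon B \to E$ is \emph{fully faithful} when $1 \in E(i,i)$ is opcartesian. It is \emph{dense} if and only if every 2-cell $E(i,a), \vec p \tto E(i,b)$ has the form $(v, \vec x) \mapsto v \s \phi(\vec x)$ for a unique $\phi \colon \vec p \tto E(a,b)$ \cite[Lemma~3.20]{AM24}. A \emph{loose-monad} on $B$ is a loose-cell $N \colon B \lto B$ with an associative and unital multiplication, which we write $n * n'$. For instance, $E(i,i)$ is a loose-monad under $\s$.

Throughout, $j \colon A \to E$ is an arbitrary tight-cell.

\begin{definition}[{\cite[Definitions~4.1, 6.1, 6.33 and Remark~6.30]{AM24}}]\label{def:basic}
A \emph{$j$-monad} $T$ is a tight-cell $t \colon A \to E$ with 2-cells $\eta \colon j \tto t$ and $\dag \colon E(j,t) \tto E(t,t)$ such that
\begin{equation}\label{eq:monad}
\eta \s f^\dag = f \qquad\quad \eta^\dag = 1 \qquad\quad (f \s f'^\dag)^\dag = f^\dag \s f'^\dag .
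\end{equation}
A \emph{morphism} $T \to T'$ is a 2-cell $\tau \colon t \tto t'$ with $\eta \s \tau = \eta$ and $f^\dag \s \tau = \tau \s (f \s \tau)^\dag$. These form a category $\RMnd(j)$.

A \emph{$T$-algebra} is a tight-cell $e \colon D \to E$ with a 2-cell $\ao \colon E(j,e) \tto E(t,e)$ such that
\begin{equation}\label{eq:algebra}
\eta \s h^\ao = h \qquad\qquad (f \s h^\ao)^\ao = f^\dag \s h^\ao .
\end{equation}
A \emph{graded morphism} of $T$-algebras is a 2-cell $\epsilon \colon \vec p \tto E(e,e')$ with $h^\ao \s \epsilon(\vec x) = (h \s \epsilon(\vec x))^\ao$. An \emph{algebra object} is a $T$-algebra $u_T \colon \Alg(T) \to E$ such that
\begin{enumerate}
\item every $T$-algebra is the restriction of $u_T$ along a unique tight-cell $c \colon D \to \Alg(T)$;
\item applying $u_T$ is a bijection from the 2-cells $\vec p \tto \Alg(T)(c,c')$ to the graded morphisms $\vec p \tto E(u_T c, u_T c')$.
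\end{enumerate}
\end{definition}

We shall often use the following consequences of \eqref{eq:monad} and \eqref{eq:algebra}, in which $w \in E(j,j)$.
\begin{equation}\label{eq:w}
(w \s \eta)^\dag \s f^\dag = (w \s f)^\dag \qquad\qquad (w \s \eta)^\dag \s h^\ao = (w \s h)^\ao
\end{equation}

A \emph{$j$-adjunction} $\ell \jadj r$ consists of $\ell \colon A \to C$, $r \colon C \to E$ and $\eta \colon j \tto r\ell$ such that the 2-cell $\sharp \colon C(\ell,1) \tto E(j,r)$ given by $\sharp(y) = \eta \s r(y)$ is invertible \cite[Lemma~5.5]{AM24}. Its inverse $\flat$ satisfies
\begin{equation}\label{eq:flat}
\flat(h \s r(y)) = \flat(h) \s y .
\end{equation}
The 2-cell $r(\flat(-))$ makes $r\ell$ a $j$-monad $T$, and $r$ a $T$-algebra. If $T$ admits an algebra object, then $T$ is also induced by a $j$-adjunction $f_T \jadj u_T$, and the \emph{comparison} $K \colon C \to \Alg(T)$ corresponding to the algebra $r$ satisfies $u_T K = r$ and $K\ell = f_T$ \cite[Lemma~6.35, Theorem~6.39 and Corollary~6.41]{AM24}.

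\section{Relative monads as monoids}
\label{sec:monoids}

In the skew-multicategory of \cite[\S4]{AM24}, a multimorphism $t_1, \ldots, t_n \to s$ amounts to a 2-cell $E(j,t_2), \ldots, E(j,t_n) \tto E(t_1,s)$. Substituting a unit for the first input leaves a 2-cell into $E(j,s)$, whereas a multimorphism $t_2, \ldots, t_n \to s$ is a 2-cell into $E(t_2,s)$. Density converts the former into the latter. In its absence, we ask each multimorphism to come equipped with the results of all such substitutions.

\subsection{Relative monads as monoids in a multicategory}

A \emph{pointed tight-cell} is an object of the coslice $j/\X[A,E]$. We denote every point $j \tto t$ by $\eta$.

\begin{definition}\label{def:multi}
Let $t_1, \ldots, t_n, s$ be pointed tight-cells, where $n \geq 0$. Given 2-cells
\[ \phi_k \colon E(j,t_{k+1}), \ldots, E(j,t_n) \tto E(t_k,s) \qquad (1 \leq k \leq n) \]
define $\bar\phi_k \colon E(j,t_{k+1}), \ldots, E(j,t_n) \tto E(j,s)$, for $0 \leq k \leq n$, by
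\[ \bar\phi_k(f, \vec f\,) := f \s \phi_{k+1}(\vec f\,) \quad (k < n) \qquad\qquad \bar\phi_n := \eta . \]
The list $\phi = (\phi_1, \ldots, \phi_n)$ is a \emph{multimorphism} $t_1, \ldots, t_n \to s$ when
\begin{equation}\label{eq:multi}
\eta \s \phi_k = \bar\phi_k \qquad (1 \leq k \leq n).
\end{equation}
\end{definition}

Thus there is exactly one nullary multimorphism into each $s$, which we denote by $!$, and a unary multimorphism is a morphism of $j/\X[A,E]$.

Consider multimorphisms $\psi \colon s_1, \ldots, s_m \to u$ and $\phi^l \colon t^l_1, \ldots, t^l_{n_l} \to s_l$ for $1 \leq l \leq m$, and put $N_l := n_1 + \cdots + n_{l-1}$. We define their composite $\chi = \psi \circ (\phi^1, \ldots, \phi^m)$ by
\begin{equation}\label{eq:composite}
\chi_{N_l + k} := \phi^l_k \s \psi_l(\bar\phi^{l+1}_0, \ldots, \bar\phi^m_0) \qquad (1 \leq l \leq m,\ 1 \leq k \leq n_l),
\end{equation}
where the variables, which occur in their given order, are suppressed.

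\begin{lemma}\label{lem:composite}
The list $\chi$ is a multimorphism, and $\bar\chi_0 = \bar\psi_0(\bar\phi^1_0, \ldots, \bar\phi^m_0)$.
\end{lemma}

\begin{proof}
If $m = 0$, there is no condition, and both sides of the equation are $\eta$. Otherwise, for $1 \leq l \leq m$ and $0 \leq k \leq n_l$, put
\[ \xi_{l,k} := \bar\phi^l_k \s \psi_l(\bar\phi^{l+1}_0, \ldots, \bar\phi^m_0) = \bar\psi_{l-1}(\bar\phi^l_k, \bar\phi^{l+1}_0, \ldots, \bar\phi^m_0). \]
We show that $\xi_{l,k} = \bar\chi_{N_l + k}$ by descending induction on $l$. For $k < n_l$, this follows on expanding $\bar\phi^l_k$ and using \eqref{eq:composite}. For $k = n_l$, we have $\bar\phi^l_k = \eta$, so \eqref{eq:multi} for $\psi$ gives $\xi_{l,n_l} = \bar\psi_l(\bar\phi^{l+1}_0, \ldots, \bar\phi^m_0)$. If $l = m$, this is $\eta = \bar\chi_{N_m + n_m}$. If $l < m$, it is $\xi_{l+1,0} = \bar\chi_{N_{l+1}}$, and $N_{l+1} = N_l + n_l$.

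For $k \geq 1$, equation \eqref{eq:multi} for $\phi^l$ now gives $\eta \s \chi_{N_l+k} = \xi_{l,k} = \bar\chi_{N_l+k}$, so that $\chi$ is a multimorphism. The stated equation is $\bar\chi_0 = \xi_{1,0}$.
\end{proof}

\begin{proposition}
Pointed tight-cells and their multimorphisms form a multicategory $\Pt(j)$, whose underlying category is $j/\X[A,E]$.
\end{proposition}

\begin{proof}
The identity on $t$ is the list $(1)$, for which $\bar 1_0(f) = f$. The unit laws are then immediate from \eqref{eq:composite}. For associativity, consider multimorphisms $\omega$, $\psi^q$ and $\phi^{q,l}$, where $\psi^q$ is substituted for the $q$th input of $\omega$, and $\phi^{q,l}$ for the $l$th input of $\psi^q$. Put $\zeta^q := \bar\psi^q_0(\bar\phi^{q,1}_0, \bar\phi^{q,2}_0, \ldots)$. If we compose $\omega$ with the $\psi^q$ first, then two uses of \eqref{eq:composite} show that the component of the result at the $k$th input of $\phi^{q,l}$ is
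\[ \phi^{q,l}_k \s \psi^q_l(\bar\phi^{q,l+1}_0, \bar\phi^{q,l+2}_0, \ldots) \s \omega_q(\zeta^{q+1}, \zeta^{q+2}, \ldots). \]
If we first form $\chi^q := \psi^q \circ (\phi^{q,1}, \phi^{q,2}, \ldots)$, we obtain the same expression with $\bar\chi^{q'}_0$ in place of each $\zeta^{q'}$. These agree by Lemma~\ref{lem:composite}.
\end{proof}

\begin{theorem}\label{thm:monoids}
For every tight-cell $j \colon A \to E$ in a virtual equipment, there is an isomorphism of categories
\[ \RMnd(j) \cong \Mon(\Pt(j)) \]
commuting with the forgetful functors to $j/\X[A,E]$.
\end{theorem}

\begin{proof}
The unit of a monoid on a pointed tight-cell $t$ is necessarily $!$. A multimorphism $\mu \colon t, t \to t$ consists of $\mu_1 \colon E(j,t) \tto E(t,t)$ and $\mu_2 \colon t \tto t$ such that $\eta \s \mu_1(f) = f \s \mu_2$ and $\eta \s \mu_2 = \eta$. From \eqref{eq:composite} we compute:
\begin{align*}
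\mu \circ (!, 1) &= (\mu_2) & \mu \circ (\mu, 1) &= \big(\mu_1(f) \s \mu_1(f'),\ \ \mu_2 \s \mu_1(f'),\ \ \mu_2\big) \\
\mu \circ (1, !) &= (\mu_1(\eta)) & \mu \circ (1, \mu) &= \big(\mu_1(f \s \mu_1(f')),\ \ \mu_1(f') \s \mu_2,\ \ \mu_2 \s \mu_2\big)
\end{align*}
The left unit law therefore says that $\mu_2 = 1$. Given this, and writing $\dag$ for $\mu_1$, the condition that $\mu$ be a multimorphism, the right unit law, and the associativity law are respectively the three equations \eqref{eq:monad}.

A point-preserving 2-cell $\tau \colon t \tto t'$ between monoids automatically preserves $!$. We have $\tau \circ \mu = (f^\dag \s \tau,\ \tau)$ and $\mu' \circ (\tau,\tau) = (\tau \s (f \s \tau)^\dag,\ \tau)$, so $\tau$ is a homomorphism exactly when it is a morphism of $j$-monads.
\end{proof}

\begin{remark}
By \eqref{eq:multi}, $\bar\phi_k$ is obtained from $\bar\phi_0$ by substituting $\eta$ for the first $k$ variables. When $j$ is dense, $\phi_{k+1}$ may be defined from $\bar\phi_k$. A multimorphism then amounts to a single 2-cell $E(j,t_1), \ldots, E(j,t_n) \tto E(j,s)$ sending $(\eta, \ldots, \eta)$ to $\eta$, and $\Pt(j)$ consists of the pointed objects in the multicategory of \cite[Corollary~4.27]{AM24}.
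\end{remark}

\subsection{Relative monads as monoids in a monoidal category}

\begin{definition}\label{def:tensor}
A \emph{substitution product} of pointed tight-cells $s$ and $t$ is a tight-cell $s \boxtimes t \colon A \to E$ with 2-cells $\pi_1 \colon E(j,t) \tto E(s, s \boxtimes t)$ and $\pi_2 \colon t \tto s \boxtimes t$ satisfying $\eta \s \pi_1(f) = f \s \pi_2$, which is universal in the following sense. For each tight-cell $e \colon D \to E$ and all 2-cells
\[ \psi_1 \colon E(j,t), \vec p \tto E(s,e) \qquad \psi_2 \colon \vec p \tto E(t,e) \qquad \text{with} \qquad \eta \s \psi_1(f, \vec x) = f \s \psi_2(\vec x), \]
there is a unique $\psi \colon \vec p \tto E(s \boxtimes t, e)$ such that $\psi_1(f, \vec x) = \pi_1(f) \s \psi(\vec x)$ and $\psi_2(\vec x) = \pi_2 \s \psi(\vec x)$.
\end{definition}

We equip $s \boxtimes t$ with the point $\eta \s \pi_2$, so that $\pi = (\pi_1,\pi_2)$ is a multimorphism $s, t \to s \boxtimes t$.

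If the left extension $j \rhd s$ exists, the 2-cells $\psi_1$ correspond to the 2-cells $\vec p \tto E((j \rhd s)t, e)$ \cite[Lemma~3.18]{AM24}. Hence $s \boxtimes t$ may be computed as a pointwise pushout of the span
\begin{equation}\label{eq:pushout}
(j \rhd s)\,t \Longleftarrow (j \rhd j)\,t \Longrightarrow t .
\end{equation}
In particular, it exists when $A$ is a small category and $E$ is cocomplete. When $j$ is dense, the right leg is invertible, and we obtain the tensor product $(j \rhd s)t$ of \cite[Theorem~4.29]{AM24}.

\begin{theorem}\label{thm:monoidal}
Suppose that all substitution products exist. Then $(j/\X[A,E], \boxtimes, j)$ is a left-skew-monoidal category whose category of monoids is isomorphic to $\RMnd(j)$ over $j/\X[A,E]$. Furthermore, it is
\begin{enumerate}
\item always left-normal;
\item right-normal if $j$ is fully faithful;
\item associative-normal if each $\bar\pi_0 \colon E(j,s), E(j,t) \tto E(j, s \boxtimes t)$ is left-opcartesian.
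\end{enumerate}
\end{theorem}

\begin{proof}
Call a multimorphism $\vec s \to s$ \emph{left-universal} if precomposition with it is a bijection $\Pt(j)(s, \vec t\,; u) \to \Pt(j)(\vec s, \vec t\,; u)$ for all $\vec t$ and $u$.

Precomposing $\phi \colon j, \vec t \to u$ with $!$ in the first input deletes $\phi_1$. As the point of $j$ is $1$, the only condition involving $\phi_1$ is $\phi_1 = \bar\phi_1$, which determines it from the other components. Hence the nullary multimorphism into $j$ is left-universal.

Precomposing $\phi \colon s \boxtimes t, \vec t \to u$ with $\pi$ replaces $\phi_1$ by the pair $(\pi_1 \s \phi_1,\ \pi_2 \s \phi_1)$. For a multimorphism $\chi \colon s, t, \vec t \to u$, the case $k = 1$ of \eqref{eq:multi} says that $(\chi_1, \chi_2)$ arises in this way from a unique $\phi_1$. The remaining cases are then precisely \eqref{eq:multi} for $(\phi_1, \chi_3, \chi_4, \ldots)$. Hence $\pi$ is left-universal.

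By iteration, every list is the domain of a left-universal multimorphism; that is, $\Pt(j)$ is left-representable. By \cite[Theorem~6.3]{BL18}, the underlying category of a left-representable multicategory is left-normal skew-monoidal, with structure determined by
\[ \alpha \circ \pi \circ (\pi, 1) = \pi \circ (1, \pi) \qquad \lambda \circ \pi \circ (!, 1) = 1 \qquad \rho = \pi \circ (1, !). \]
By these equations and left-universality, $m \colon t \boxtimes t \to t$ and $\eta \colon j \to t$ satisfy the three monoid laws exactly when $m \circ \pi$ and $!$ do. With Theorem~\ref{thm:monoids}, this proves the first claim and (1).

For (2), we must show that $\phi \mapsto \phi \circ (1,!)$ is a bijection $\Pt(j)(t,j;u) \to \Pt(j)(t;u)$. A multimorphism $\phi \colon t, j \to u$ has $\phi_2 = \eta$, and so amounts to a 2-cell $\phi_1 \colon E(j,j) \tto E(t,u)$ with $\eta \s \phi_1(w) = w \s \eta$. It is sent to $\phi_1(1)$. If $1 \in E(j,j)$ is opcartesian, then $\phi_1$ is freely determined by $\phi_1(1)$, and the equation holds if and only if $\eta \s \phi_1(1) = \eta$.

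For (3), we must show that each $\chi \colon r, s, t \to u$ is equal to
\[ \phi \circ (1,\pi) = \big(\phi_1(\bar\pi_0(f,f')),\ \ \pi_1(f') \s \phi_2,\ \ \pi_2 \s \phi_2\big) \]
for a unique $\phi \colon r, s \boxtimes t \to u$. The multimorphism $(\chi_2, \chi_3)$ determines a unique point-preserving $\phi_2$, and $\chi_1$ determines a unique $\phi_1$ because $\bar\pi_0$ is left-opcartesian. For the same reason, the equation $\eta \s \phi_1(h) = h \s \phi_2$ may be checked at $h = \bar\pi_0(f,f') = f \s \pi_1(f')$. There it reads $\eta \s \chi_1(f,f') = f \s \chi_2(f')$, which holds.
\end{proof}

\begin{example}
Let $j \colon \mathbf{FinSet} \to \mathbf{Top}$ be the inclusion of the finite discrete spaces, which is fully faithful but not dense. The skew-monoidal category of \cite[Theorem~4.29]{AM24} is not left-normal, since $j \rhd j$ replaces each topology by the discrete one. However, the underlying set functor $U$ preserves colimits and inverts the right leg of \eqref{eq:pushout}. Hence $U(s \boxtimes t) \cong (Uj \rhd Us)Ut$. Left extensions along $Uj$ are filtered colimits, which commute with finite powers, so the hypothesis of (3) holds. Thus the $j$-monads are the monoids in a monoidal category.
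\end{example}

\begin{example}\label{ex:nogo}
The passage to pointed tight-cells in Theorem~\ref{thm:monoidal} is necessary. Let $j \colon 1 \to \Set$ pick out a two-element set. There is no left-normal skew-monoidal structure on $[1,\Set] \cong \Set$ whose category of monoids is $\RMnd(j)$ over $\Set$. Indeed, its unit would carry the initial monoid, and so be isomorphic to the carrier $j$ of the initial $j$-monad. But the endomorphisms of the unit of a left-normal skew-monoidal category commute \cite[Proposition~2.10]{And15}, and those of a two-element set do not.
\end{example}

\section{Relative monads as loose-monads}
\label{sec:loose}

A $j$-monad $T$ induces a loose-monad $E(j,T)$ on $A$, with carrier $E(j,t)$ and multiplication $f \s f'^\dag$. For dense $j$, this assignment is fully faithful \cite[Theorem~4.22]{AM24}. In general, it may forget everything.

\begin{example}\label{ex:empty}
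Let $j \colon 1 \to \Set$ pick out the empty set. Every set $t$ carries a unique $j$-monad structure, so that $\RMnd(j) \cong \Set$, and $\Alg(T)$ is the coslice $t/\Set$. Yet $E(j,T)$ is always the trivial monoid.
\end{example}

We shall therefore associate to $T$ a loose-monad on a larger object. Throughout this section, we fix a factorisation
\[ j = \big(A \xrightarrow{\ g\ } B \xrightarrow{\ i\ } E\big) \qquad \text{with $i$ dense.} \]
One may always take $i = 1_E$; when $j$ is dense, one may instead take $i = j$.

\subsection{Envelopes}

\begin{definition}\label{def:envelope}
An \emph{envelope} for a $j$-monad $T$ is a loose-cell $M_T \colon B \lto B$ with 2-cells
\[ \iota \colon E(i,i) \tto M_T \qquad\qquad [-,-] \colon E(i,t), E(j,i) \tto M_T \]
satisfying the following, for $k \in E(i,j)$, $v \in E(i,t)$, $w \in E(j,j)$ and $h \in E(j,i)$.
\begin{align}
[k \s \eta,\ h] &= \iota(k \s h) \label{eq:E1} \\
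[v \s (w \s \eta)^\dag,\ h] &= [v,\ w \s h] \label{eq:E2}
\end{align}
These are required to \emph{present} $M_T$: for all $\vec p$, $\vec p\,'$ and $q$, precomposition is a bijection from the 2-cells $\vec p, M_T, \vec p\,' \tto q$ to the pairs of 2-cells
\[ \vec p, E(i,i), \vec p\,' \tto q \qquad\qquad \vec p, E(i,t), E(j,i), \vec p\,' \tto q \]
satisfying the two corresponding equations.
\end{definition}

One should think of $[v,h]$ as the operation $z \mapsto v \s (h \s z)^\ao$ on $T$-algebras. Envelopes exist for enriched categories under mild assumptions (Proposition~\ref{prop:exist}). By \eqref{eq:restriction}, a restriction of $M_T$ is presented by the corresponding restrictions of the generators and relations.

\begin{lemma}\label{lem:envelope}
An envelope $M_T$ is a loose-monad, with unit $\iota(1)$ and multiplication
\begin{align*}
\iota(k) * \iota(k') &= \iota(k \s k') & \iota(k) * [v,h] &= [k \s v,\ h] \\
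[v,h] * \iota(k) &= [v,\ h \s k] & [v,h] * [v',h'] &= [v \s (h \s v')^\dag,\ h'] .
\end{align*}
Furthermore, $v \mapsto [v,1]$ is an isomorphism $E(i,t) \cong M_T(1,g)$.
\end{lemma}

\begin{proof}
We check that the formulae respect the relations in each variable. Multiplying a relation on either side by $\iota(k)$ gives an instance of the same relation. For multiplication by a bracket on the right, \eqref{eq:monad} and \eqref{eq:w} give
\begin{align*}
[k \s \eta, h] * [v',h'] &= [k \s h \s v', h'] = \iota(k \s h) * [v',h'], \\
[v \s (w \s \eta)^\dag, h] * [v',h'] &= [v \s (w \s h \s v')^\dag, h'] = [v, w \s h] * [v',h'].
\end{align*}
For multiplication by a bracket on the left, \eqref{eq:monad} and \eqref{eq:E2} give
\begin{align*}
[v,h] * [k \s \eta, h'] &= [v \s (h \s k \s \eta)^\dag, h'] = [v, h \s k \s h'] = [v,h] * \iota(k \s h'), \\
[v,h] * [v' \s (w \s \eta)^\dag, h'] &= [v \s (h \s v')^\dag \s (w \s \eta)^\dag, h'] = [v,h] * [v', w \s h'].
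\end{align*}
The loose-monad laws may be checked on generators. All cases are immediate except associativity for three brackets, which follows from $(h \s v')^\dag \s (h' \s v'')^\dag = (h \s v' \s (h' \s v'')^\dag)^\dag$.

Define $M_T(1,g) \tto E(i,t)$ by $\iota(k) \mapsto k \s \eta$ and $[v,w] \mapsto v \s (w \s \eta)^\dag$. This respects \eqref{eq:E1} by the first law of \eqref{eq:monad}, and \eqref{eq:E2} by \eqref{eq:w}. It sends $[v,1]$ to $v \s \eta^\dag = v$. Conversely, $[k \s \eta, 1] = \iota(k)$ and $[v \s (w \s \eta)^\dag, 1] = [v,w]$. It is therefore inverse to $v \mapsto [v,1]$.
\end{proof}

\begin{example}\label{ex:dense}
Let $j$ be dense and $g = 1_A$. Then $E(j,t)$ is an envelope, with $\iota(k) = k \s \eta$ and $[v,h] = v \s (h \s \eta)^\dag$: a pair of 2-cells $(\alpha, \beta)$ satisfying the relations factors uniquely, by $v \mapsto \beta(v,1)$. The resulting loose-monad is $E(j,T)$.
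\end{example}

\subsection{The representation theorem}

\begin{definition}
Denote by $\LL(i,g)$ the category whose objects are loose-monads $N$ on $B$ equipped with a loose-monad morphism $\iota \colon E(i,i) \tto N$, a tight-cell $s \colon A \to E$, and an isomorphism of loose-cells $\sigma \colon E(i,s) \cong N(1,g)$. Its morphisms are the loose-monad morphisms commuting with $\iota$.

An object $N$ \emph{has arities $g$} when it is presented, in the sense of Definition~\ref{def:envelope}, by $\iota$ and the 2-cell $\langle n,h \rangle := n * \iota(h)$, where $n \in N(1,g)$ and $h \in E(j,i)$, subject to the relations
\[ \langle \iota(k), h \rangle = \iota(k \s h) \qquad\qquad \langle n * \iota(w), h \rangle = \langle n, w \s h \rangle . \]
\end{definition}

When $i = 1_E$, the morphism $\iota$ is determined by the unit of $N$. In this case, $\LL(i,g)$ is equivalent to the full subcategory of those loose-monads $N$ on $E$ for which $N(1,j)$ is representable.

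\begin{lemma}\label{lem:R}
For each $N$ in $\LL(i,g)$, there is a unique $j$-monad $RN$ with carrier $s$ such that
\begin{equation}\label{eq:R}
\sigma(\eta) = \iota(1) \qquad\qquad \sigma(v \s f^\dag) = \sigma(v) * \sigma(f)
\end{equation}
for $v \in E(i,s)$ and $f \in E(j,s)$. It satisfies
\begin{equation}\label{eq:linear}
\sigma(k \s v) = \iota(k) * \sigma(v) \qquad \sigma(k \s \eta) = \iota(k) \qquad \sigma(v \s (w \s \eta)^\dag) = \sigma(v) * \iota(w).
\end{equation}
This extends to a functor $R \colon \LL(i,g) \to \RMnd(j)$, whose value on $\alpha \colon N \to N'$ is determined by $\sigma'(v \s R\alpha) = \alpha(\sigma(v))$.
\end{lemma}

\begin{proof}
Since $\sigma$ is invertible and $i$ is dense, \eqref{eq:R} defines $\eta$ and $\dag$ uniquely. We have
\begin{gather*}
\sigma(\eta \s f^\dag) = \iota(1) * \sigma(f) = \sigma(f) \qquad\qquad \sigma(v \s \eta^\dag) = \sigma(v) * \iota(1) = \sigma(v) \\
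\sigma(v \s f^\dag \s f'^\dag) = \sigma(v) * \sigma(f) * \sigma(f') = \sigma(v) * \sigma(f \s f'^\dag) = \sigma(v \s (f \s f'^\dag)^\dag).
\end{gather*}
Cancelling $\sigma$, and cancelling $v$ by density, gives \eqref{eq:monad}.

By density, $\sigma^{-1}(\iota(k) * \sigma(v)) = k \s \phi(v)$ for some $\phi$, and putting $k = 1$ shows that $\phi(v) = v$. This is the first equation of \eqref{eq:linear}. The other two follow from it and \eqref{eq:R}.

Density defines $R\alpha$ uniquely, and hence functorially. It is a morphism of $j$-monads because $\sigma'(\eta \s R\alpha) = \alpha(\iota(1)) = \sigma'(\eta)$ and
\[ \sigma'(v \s f^\dag \s R\alpha) = \alpha(\sigma(v)) * \alpha(\sigma(f)) = \sigma'(v \s R\alpha) * \sigma'(f \s R\alpha) = \sigma'(v \s R\alpha \s (f \s R\alpha)^\dag). \qedhere \]
\end{proof}

\begin{theorem}\label{thm:loose}
Suppose that every $j$-monad admits an envelope. Then $T \mapsto M_T$ is a fully faithful left adjoint to $R$. It restricts to an equivalence between $\RMnd(j)$ and the full subcategory of $\LL(i,g)$ spanned by the loose-monads with arities $g$.
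\end{theorem}

\begin{proof}
By Lemma~\ref{lem:envelope}, $M_T$ is an object of $\LL(i,g)$, with $\sigma(v) = [v,1]$. Since $[\eta,1] = \iota(1)$ and $[v \s f^\dag, 1] = [v,1] * [f,1]$, we have $RM_T = T$. For the first claim, it therefore suffices to show that each $\tau \colon T \to RN$ equals $R\alpha$ for a unique $\alpha \colon M_T \to N$.

Since $[v,h] = [v,1] * \iota(h)$, we are forced to define
\[ \alpha(\iota(k)) := \iota(k) \qquad\qquad \alpha([v,h]) := \sigma(v \s \tau) * \iota(h). \]
This respects the relations. Indeed, using \eqref{eq:linear} and that $\tau$ is a morphism,
\[ \sigma(k \s \eta \s \tau) = \iota(k) \qquad\quad \sigma(v \s (w \s \eta)^\dag \s \tau) = \sigma(v \s \tau \s (w \s \eta)^\dag) = \sigma(v \s \tau) * \iota(w). \]
It preserves the unit, and by \eqref{eq:linear} it preserves those products of generators in which a factor is $\iota(k)$. For the remaining products,
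\begin{align*}
\alpha([v,h]) * \alpha([v',h']) &= \sigma(v \s \tau) * \sigma(h \s v' \s \tau) * \iota(h') \\
&= \sigma(v \s \tau \s (h \s v' \s \tau)^\dag) * \iota(h') \\
&= \sigma(v \s (h \s v')^\dag \s \tau) * \iota(h') = \alpha([v,h] * [v',h']).
\end{align*}
Finally, $\alpha([v,1]) = \sigma(v \s \tau)$, so that $R\alpha = \tau$.

The essential image consists of those $N$ at which the counit is invertible. The counit is the morphism $\alpha$ obtained from $\tau = 1$, so it is invertible exactly when $\iota$ and $\langle \sigma(v), h \rangle$ exhibit $N$ as an envelope for $RN$. By \eqref{eq:linear}, $\sigma$ carries \eqref{eq:E1} and \eqref{eq:E2} to the two relations for $\langle -,- \rangle$. The condition is thus that $N$ has arities $g$.
\end{proof}

\subsection{Algebras as actions}

An \emph{action} of a loose-monad $N$ on a loose-cell $q \colon D \lto B$ is an associative and unital 2-cell $N, q \tto q$, written $n \act z$.

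\begin{theorem}\label{thm:algebras}
Let $T$ be a $j$-monad admitting an envelope, and let $e \colon D \to E$ be a tight-cell. The formulae
\[ \iota(k) \act z = k \s z \qquad\qquad [v,h] \act z = v \s (h \s z)^\ao \]
define a bijection, natural in $D$, between $T$-algebra structures on $e$ and actions of $M_T$ on $E(i,e)$. Furthermore, sending $\epsilon$ to $(z, \vec x) \mapsto z \s \epsilon(\vec x)$ is a bijection between graded morphisms $\vec p \tto E(e,e')$ and equivariant 2-cells $E(i,e), \vec p \tto E(i,e')$.
\end{theorem}

\begin{proof}
Given an algebra structure, the formulae respect \eqref{eq:E1} by the first law of \eqref{eq:algebra}, and \eqref{eq:E2} by \eqref{eq:w}. The action laws are immediate on generators, except in the case of two brackets, where
\[ ([v,h] * [v',h']) \act z = v \s (h \s v')^\dag \s (h' \s z)^\ao = v \s (h \s v' \s (h' \s z)^\ao)^\ao = [v,h] \act ([v',h'] \act z). \]

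Conversely, suppose given an action. By density, $\iota(k) \act z = k \s \phi(z)$ for some $\phi$, and unitality gives $\phi(z) = z$. Again by density, there is a unique $\ao$ such that $v \s h^\ao = [v,1] \act h$ for $h \in E(j,e)$. Since $[v,h] = [v,1] * \iota(h)$, this is the unique 2-cell for which the stated formulae hold. It is an algebra structure, as $\eta \s h^\ao = \iota(1) \act h = h$ and
\[ v \s f^\dag \s h^\ao = ([v,1] * [f,1]) \act h = [v,1] \act (f \s h^\ao) = v \s (f \s h^\ao)^\ao . \]

By density, each 2-cell $E(i,e), \vec p \tto E(i,e')$ arises from a unique $\epsilon$. It always commutes with the action of $\iota(k)$. It commutes with that of $[v,h]$ when $v \s (h \s z)^\ao \s \epsilon(\vec x) = v \s (h \s z \s \epsilon(\vec x))^\ao$. This holds if $\epsilon$ is a graded morphism, and the converse follows by putting $h = 1$ and cancelling $v$.
\end{proof}

\section{Relative monadicity}
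\label{sec:monadicity}

We now determine the image of the right adjoint of \cite[Theorem~6.39]{AM24}. A tight-cell $r$ is \emph{strictly $j$-monadic} when there is a $j$-adjunction $\ell \jadj r$ whose $j$-monad admits an algebra object and whose comparison $K$ is invertible. It is \emph{$j$-monadic} when $K$ is instead an equivalence. For dense $j$, these properties are characterised in~\cite{AM25a} by the creation of $j$-absolute colimits. For general $j$, no such condition on colimits suffices.

\begin{example}\label{ex:Gset}
Let $j$ be as in Example~\ref{ex:empty}, and let $G$ be a nontrivial group. The forgetful functor from $G$-sets to sets strictly creates all colimits, and has a left $j$-adjoint given by the empty $G$-set. The induced $j$-monad is trivial, so the functor is not $j$-monadic.
\end{example}

\subsection{Presentations}

Let $p \colon D \lto Y$ be a loose-cell. A \emph{$p$-cocone} on $d \colon Y \to C$ is a tight-cell $c \colon D \to C$ with a 2-cell $\delta \colon p \tto C(d,c)$. An isomorphism $(c,\delta) \cong (c',\delta')$ is an invertible $\xi \colon c \tto c'$ with $\delta(x) \s \xi = \delta'(x)$. The \emph{image} of $(c,\delta)$ under $r \colon C \to E$ is the cocone $(rc, r(\delta(-)))$ on $rd$.

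\begin{definition}
A $p$-cocone $(e,\gamma)$ on $b \colon Y \to E$ is a \emph{$j$-presentation} when the following 2-cell is opcartesian.
\[ E(j,b), p \tto E(j,e) \qquad\qquad (h,x) \mapsto h \s \gamma(x) \]
\end{definition}

For ordinary categories, this says that each functor $E(ja,-)$ sends the cocone to a colimit. The cocone itself need not be colimiting. Accordingly, we cannot ask its lifts to be colimiting, and use instead the weighted form of the classical notion of final lift.

\begin{definition}
Let $r \colon C \to E$ be a tight-cell. A $p$-cocone $(c,\delta)$ on $d \colon Y \to C$ is \emph{$r$-final} when, for all $c' \colon D' \to C$ and all 2-cells
\[ \chi \colon p, \vec q \tto C(d,c') \qquad \epsilon \colon \vec q \tto E(rc,rc') \qquad \text{with} \qquad r(\chi(x, \vec y)) = r(\delta(x)) \s \epsilon(\vec y), \]
there is a unique $\psi \colon \vec q \tto C(c,c')$ such that $r(\psi(\vec y)) = \epsilon(\vec y)$ and $\delta(x) \s \psi(\vec y) = \chi(x, \vec y)$.

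Quantifying over all $p$ and $d$, we say that $r$
\begin{enumerate}
\item \emph{uniquely lifts} $j$-presentations if each $j$-presentation on $rd$ is the image of exactly one cocone on $d$;
\item \emph{strictly creates} them if, in addition, that cocone is $r$-final;
\item \emph{creates} them if each $j$-presentation on $rd$ is isomorphic to the image of a cocone on $d$, and each cocone whose image is a $j$-presentation is $r$-final.
\end{enumerate}
\end{definition}

Taking $\vec q$ to be empty shows that two $r$-final $p$-cocones on $d$ with isomorphic images are isomorphic.

\begin{proposition}\label{prop:creates}
If a $j$-monad $T$ admits an algebra object, then $u_T$ strictly creates $j$-presentations.
\end{proposition}

\begin{proof}
Let $d \colon Y \to \Alg(T)$ correspond to the algebra $(b, \ao)$, and let $(e,\gamma)$ be a $j$-presentation on $b$. By Definition~\ref{def:basic}, the cocones on $d$ with image $(e,\gamma)$ correspond to the algebra structures on $e$ making $\gamma$ a graded morphism, that is, satisfying
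\begin{equation}\label{eq:lift}
(h \s \gamma(x))^\ao = h^\ao \s \gamma(x).
\end{equation}
By opcartesianness, exactly one 2-cell $\ao \colon E(j,e) \tto E(t,e)$ satisfies \eqref{eq:lift}, and the algebra laws for it may be checked at $h \s \gamma(x)$. We have $\eta \s (h \s \gamma(x))^\ao = \eta \s h^\ao \s \gamma(x) = h \s \gamma(x)$, and
\begin{align*}
(f \s (h \s \gamma(x))^\ao)^\ao = (f \s h^\ao \s \gamma(x))^\ao &= (f \s h^\ao)^\ao \s \gamma(x) \\
&= f^\dag \s h^\ao \s \gamma(x) = f^\dag \s (h \s \gamma(x))^\ao .
\end{align*}
Hence there is a unique lift $(c,\delta)$.

Let $\chi$ and $\epsilon$ be as in the definition of finality. Then $\gamma(x) \s \epsilon(\vec y)$, being the image of $\chi$, is a graded morphism. Therefore
\[ (h \s \gamma(x))^\ao \s \epsilon(\vec y) = h^\ao \s \gamma(x) \s \epsilon(\vec y) = (h \s \gamma(x) \s \epsilon(\vec y))^\ao . \]
By opcartesianness, $\epsilon$ is a graded morphism, and so is the image of a unique $\psi$. The 2-cells $\delta(x) \s \psi(\vec y)$ and $\chi(x, \vec y)$ have the same image under $u_T$, and are thus equal.
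\end{proof}

\subsection{The monadicity theorem}

\begin{theorem}\label{thm:monadicity}
Let $j \colon A \to E$ be any tight-cell, and let $\ell \jadj r$ be a $j$-adjunction whose $j$-monad $T$ admits an algebra object. The following are equivalent.
\begin{enumerate}
\item The comparison $K \colon C \to \Alg(T)$ is invertible.
\item $r$ strictly creates $j$-presentations.
\item $r$ uniquely lifts $j$-presentations.
\end{enumerate}
Furthermore, $K$ is an equivalence if and only if $r$ creates $j$-presentations.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:creates} shows that (1) implies (2), and (2) implies (3) by definition. For the remaining implications, write $u := u_T$ and $p := \Alg(T)(K,1)$, and consider the following two cocones on $r$.
\begin{align*}
P &:= \big(u,\ \ u(-) \colon p \tto E(r,u)\big) & Q &:= \big(r,\ \ r(-) \colon C(1,1) \tto E(r,r)\big)
\end{align*}
The cocone $Q$ is a $j$-presentation by \eqref{eq:restriction}. So is $P$. Indeed, writing $\sharp_T$ for the transposition of $f_T \jadj u$, we have
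\[ \sharp(y) \s u(x) = \eta \s u(K(y) \s x) = \sharp_T(K(y) \s x) \]
for $y \in C(\ell,1)$ and $x \in p$. Thus $\sharp$ and $\sharp_T$ identify the 2-cell $E(j,r), p \tto E(j,u)$ with the canonical 2-cell $C(\ell,1), p \tto p(\ell,1) = \Alg(T)(f_T,1)$, which is opcartesian by \eqref{eq:restriction}.

Assume (3). Then $P$ is the image under $r$ of a $p$-cocone $(L,\delta)$ on $1_C$, where $L \colon \Alg(T) \to C$. We make two observations.
\begin{enumerate}
\item[(a)] The $p$-cocones $(KL, K(\delta(-)))$ and $(1_{\Alg(T)}, 1_p)$ on $K$ both have image $P$ under $u$.
\item[(b)] The $C(1,1)$-cocones $(LK, \delta(K(-)))$ and $(1_C, 1_{C(1,1)})$ on $1_C$ both have image $Q$ under $r$, because $rLK = uK = r$ and $r(\delta(K(y))) = u(K(y)) = r(y)$.
\end{enumerate}
By (a) and Proposition~\ref{prop:creates}, $KL = 1$. By (b) and (3), $LK = 1$. This proves (1).

Now suppose that $r$ creates $j$-presentations, and choose $(L,\delta)$ with image isomorphic to $P$. Then (a) and (b) hold up to isomorphism of images. A cocone isomorphic to a $j$-presentation is a $j$-presentation, so the cocones in (a) are $u$-final and those in (b) are $r$-final. Hence $KL \cong 1$ and $LK \cong 1$.

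Conversely, suppose that $K$ is an equivalence, and thus fully faithful. Then each cocone on $Kd$ is isomorphic to the image under $K$ of a cocone on $d$, and a cocone on $d$ is $r$-final if its image under $K$ is $u$-final. Since $u$ creates $j$-presentations, so does $r = uK$.
\end{proof}

\begin{remark}
Suppose that $j$ is dense. Then each $j$-presentation is a $j$-absolute colimit \cite[Lemma~3.23]{AM24}, and a cocone with colimiting image is $r$-final exactly when it is colimiting. Conversely, a $j$-absolute colimit is a $j$-presentation whenever the composite $E(j,b) \odot p$ exists; the proviso arises because $j$-absoluteness is defined in~\cite{AM24} by left-opcartesianness. Up to this proviso, the dense case of Theorem~\ref{thm:monadicity} is the relative monadicity theorem of~\cite{AM25a}.

At the other extreme, for the root of Example~\ref{ex:empty}, every function is a $j$-presentation on its domain. These lift uniquely along $t/\Set \to \Set$, but not along the functor of Example~\ref{ex:Gset}.
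\end{remark}

\section{Enriched relative monads}
\label{sec:enriched}

We now take $\X$ to be the virtual equipment $\VCat$ of categories enriched in a monoidal category $\V$ \cite[Definition~8.1]{AM24}.

\subsection{Monadicity}

Algebra objects need not exist in $\VCat$. However, for a functor that strictly creates $j$-presentations, their existence comes for free.

\begin{theorem}\label{thm:enriched-monadicity}
Let $\V$ be any monoidal category and $j \colon A \to E$ any $\V$-functor. A $\V$-functor $r \colon C \to E$ is strictly $j$-monadic if and only if it has a left $j$-adjoint and strictly creates $j$-presentations.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:creates}. For sufficiency, let $\ell \jadj r$ induce $T$. We show that the $T$-algebra $r$ is an algebra object. The Kleisli $\V$-category $\Kl(T)$ has the objects of $A$, hom-objects $E(ja,ta')$, and composition $f \s f'^\dag$; it receives an identity-on-objects $\V$-functor $k_T$ from $A$ \cite[Theorem~8.21]{AM24}. By \eqref{eq:flat}, there is a $\V$-functor $d \colon \Kl(T) \to C$ given by $\ell$ on objects and by $\flat$ on hom-objects.

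Let $(e \colon D \to E, \ao)$ be a $T$-algebra. The action $(f,h) \mapsto f \s h^\ao$ makes $E(j,e)$ into a $\V$-distributor $p \colon D \lto \Kl(T)$, and by \eqref{eq:algebra} the pair $(e, \ao)$ is a $p$-cocone on $rd$. It is a $j$-presentation, since the 2-cell in question is the canonical $\Kl(T)(k_T,1), p \tto p(k_T,1)$.

If $(c,\delta)$ is a cocone on $d$ with image $(e,\ao)$, then $\delta(h) = \flat(\eta \s r(\delta(h))) = \flat(\eta \s h^\ao) = \flat(h)$. Hence $h^\ao = r(\flat(h))$, which is to say that $(e,\ao)$ is the restriction of the algebra $r$ along $c$. Conversely, if this is so, then $(c,\flat)$ is a cocone on $d$ by \eqref{eq:flat}, with image $(e,\ao)$. Unique lifting therefore gives condition (1) of Definition~\ref{def:basic}.

For condition (2), the image of a 2-cell $\vec q \tto C(c,c')$ is a graded morphism by \eqref{eq:flat}. Conversely, let $\epsilon \colon \vec q \tto E(rc,rc')$ be a graded morphism, and put $\chi(h, \vec y) := \flat(h \s \epsilon(\vec y))$. This is a 2-cell $p, \vec q \tto C(d,c')$, since it is natural in $\Kl(T)$:
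\[ \chi(f \s h^\ao, \vec y) = \flat(f \s (h \s \epsilon(\vec y))^\ao) = \flat(f) \s \chi(h, \vec y). \]
Moreover $r(\chi(h, \vec y)) = h^\ao \s \epsilon(\vec y)$. As $(c,\flat)$ is $r$-final, there is a unique $\psi$ with image $\epsilon$ such that $\flat(h) \s \psi(\vec y) = \chi(h, \vec y)$. By \eqref{eq:flat}, the last equation holds for every $\psi$ with image $\epsilon$.
\end{proof}

\subsection{Existence of envelopes and the nerve theorem}

\begin{proposition}\label{prop:exist}
Suppose that $A$ is small, and that $\V$ has small colimits preserved by $\otimes$ in each variable. Then every $j$-monad admits an envelope, for every factorisation $j = ig$ with $i$ dense.
\end{proposition}

\begin{proof}
Composites of $\V$-distributors over $A$ exist and are given by coends. Let $M_T$ be the pointwise coequaliser of the pair
\[ \big(E(i,j) \odot E(j,i)\big) + \big(E(i,t) \odot E(j,j) \odot E(j,i)\big) \rightrightarrows E(i,i) + \big(E(i,t) \odot E(j,i)\big) \]
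given by the two sides of \eqref{eq:E1} and \eqref{eq:E2}. Tensoring on either side preserves these colimits, so the universal property holds in the presence of any chains $\vec p$ and $\vec p\,'$.
\end{proof}

The loose-monad $M_T$ is the same as a $\V$-category $\Theta_T$ with the objects of $B$ and hom-objects $M_T(b,b')$, together with an identity-on-objects $\V$-functor $\theta_T \colon B \to \Theta_T$. Taking $i = 1_E$, Theorem~\ref{thm:loose} thus says that $T \mapsto \theta_T$ embeds $\RMnd(j)$ fully faithfully into the category of $\V$-categories under $E$. This is a counterpart for arbitrary roots of \cite[Corollary~6.50]{AM24}.

\begin{theorem}\label{thm:nerve}
Let $\V$ be complete, cocomplete, and closed on both sides. Let $g \colon A \to B$ be any $\V$-functor between small $\V$-categories, let $i \colon B \to E$ be dense, and put $j := ig$. For each $j$-monad $T$, there is a pullback of $\V$-categories as follows, in which $\Psh$ denotes presheaves and $n_i$ is the nerve of $i$.
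\[\begin{tikzcd}
\Alg(T) \arrow[r] \arrow[d, "u_T"'] & \Psh\Theta_T \arrow[d, "\theta_T^*"] \\
E \arrow[r, "n_i"'] & \Psh B
\end{tikzcd}\]
\end{theorem}

\begin{proof}
The algebra object exists by \cite[Corollary~8.20]{AM24}, and the envelope by Proposition~\ref{prop:exist}. A $\V$-functor $D \to \Psh B$ is a $\V$-distributor $D \lto B$, and a lift of it along $\theta_T^*$ is an action of $M_T$ on that $\V$-distributor. Hence a cone over the cospan with vertex $D$ is a $\V$-functor $e \colon D \to E$ with an action of $M_T$ on $E(i,e)$. By Theorem~\ref{thm:algebras}, such cones correspond, naturally in $D$, to $T$-algebras with domain $D$, and so to $\V$-functors $D \to \Alg(T)$.
\end{proof}

When $g = 1_A$, we have $\Theta_T = \Kl(T)$ by Example~\ref{ex:dense}, and the square is that of the nerve theorem of~\cite{AM25b}.

\begin{example}
In Example~\ref{ex:empty}, take $B$ to be the full subcategory of $\Set$ on $\varnothing$ and $1$. Then $\Theta_T(1,\varnothing) = t$ and $\Theta_T(1,1) = 1 + t$, while $\varnothing$ is initial. To extend the nerve of a set $e$ to $\Theta_T$ is to give a function $t \to e$, as expected.
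\end{example}

\subsection{Relative monads as monads}

We conclude with $\V = \Set$. A coreflection between relative monads and monads was obtained in~\cite{ACU15} for well-behaved roots, which are in particular dense and fully faithful.

\begin{corollary}\label{cor:LP}
Let $j \colon A \to E$ be any functor from a small category to a locally presentable category. For each $j$-monad $T$, the category $\Alg(T)$ is locally presentable, and is isomorphic over $E$ to the category of algebras for a monad $\widehat T$ on $E$. The assignment $T \mapsto \widehat T$ is a fully faithful left adjoint to the restriction functor $\Mnd(E) \to \RMnd(j)$. Its essential image consists of the monads $S$ for which $u_S$ uniquely lifts $j$-presentations.
\end{corollary}

\begin{proof}
Let $B \subseteq E$ be a small dense full subcategory containing the image of $j$, and apply Theorem~\ref{thm:nerve}. We may now argue as is done for dense roots in \cite[\S2.3]{AM25b}. Both $n_i$ and $\theta_T^*$ are right adjoints between locally presentable categories, and $\theta_T^*$ is an isofibration, so the pullback is a bipullback. Locally presentable categories and right adjoints are closed under bilimits of categories~\cite{Bir84}. Hence $\Alg(T)$ is locally presentable and $u_T$ has a left adjoint.

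By \eqref{eq:restriction}, restriction along $j$ preserves opcartesian 2-cells, so each $1_E$-presentation is a $j$-presentation. By Proposition~\ref{prop:creates}, and Theorem~\ref{thm:enriched-monadicity} for the root $1_E$, the functor $u_T$ is strictly monadic. Let $\widehat T$ be the induced monad.

If $\ell \jadj r$ induces $T'$, then morphisms $T \to T'$ correspond naturally to functors $r \to u_T$ over $E$ \cite[Lemma~5.17 and Theorem~6.39]{AM24}. For a monad $S$ on $E$, the $j$-adjunction $f_S j \jadj u_S$ induces the restriction $Sj$. Applying the correspondence for the roots $1_E$ and $j$ gives
\[ \Mnd(E)(\widehat T, S) \cong (\mathbf{CAT}/E)(u_S, u_T) \cong \RMnd(j)(T, Sj), \]
which is the adjunction. Similarly, $\Mnd(E)(\widehat T, \widehat{T'}) \cong (\mathbf{CAT}/E)(u_{T'}, u_T) \cong \RMnd(j)(T,T')$, which is full faithfulness. Finally, $S$ lies in the essential image exactly when $u_S$ is strictly $j$-monadic. Since $Sj$ admits an algebra object, Theorem~\ref{thm:monadicity} gives the stated criterion.
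\end{proof}

\end{document}
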